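\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Renitent lines from a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that in each of several parallel classes of $\AG(2,q)$, all but at most $\lambda$ lines meet a given multiset in the same number of points modulo the characteristic. Csajb\'ok, Sziklai and Weiner proved that the exceptional, or \emph{renitent}, lines lie on an algebraic envelope of class $\lambda^2$, which contains prescribed pencils with prescribed multiplicities. We give a short, self-contained proof. The envelope is defined by one determinant of power sums, and all its properties are read off from one diagonalization. The proof also covers all $q+1$ directions at once, and shows that the prescribed pencils can be removed without losing any renitent line.
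\end{abstract}

\section{Introduction}

In finite geometry, the exceptions to a counting rule tend to obey a rule of their own. The classical instance is Segre's theorem that the tangents of a large arc of $\PG(2,q)$ lie on an \emph{envelope} of small \emph{class}, that is, on a curve of small degree in the dual plane; see \cite{BL}. Sz\H onyi \cite[Theorem 4]{Sz} found a similar envelope for the lines that miss an affine set of size $q-n$ and have a direction not determined by the set. Facts of this kind are often the first step towards a stability theorem; for stability modulo the characteristic see \cite{SzW}.

Throughout, $q$ is a power of the prime $p$, and points of multisets are counted with multiplicity. The common point at infinity of the lines of $\AG(2,q)$ with slope $d\in\F_q\cup\{\infty\}$ is the \emph{direction} $(d)$. The simplest result of the type we consider is due to Csajb\'ok and Weiner.

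\begin{result}[{\cite[Lemma 5.2]{CsW}}]
\label{concurrent}
Let $\cT$ be a point set of $\AG(2,q)$, $q>2$. Consider the parallel classes in which all lines but exactly one meet $\cT$ in the same number of points modulo $p$. The exceptional lines of these classes are concurrent.
\end{result}

Csajb\'ok, Sziklai and Weiner \cite{CSW} allowed several exceptions in each class. We use their terminology.

\begin{definition}
Let $\cT$ be a multiset of $\AG(2,q)$. A direction $(d)$ is \emph{$(q-\lambda)$-uniform} if, for some residue $m_d$, all but at most $\lambda$ affine lines through $(d)$ meet $\cT$ in $m_d$ points modulo $p$. We call $m_d$ the \emph{typical intersection number} and the exceptional lines \emph{renitent}, and we write $\lambda_d$ for the number of these lines. If $\lambda_d=\lambda$, then $(d)$ is \emph{sharply} $(q-\lambda)$-uniform.
\end{definition}

For $\lambda\le (q-1)/2$ the residue $m_d$ is unique; otherwise we fix one choice. Our aim is a short proof of the main theorem of \cite{CSW}, which appears there as Theorem 3.3, with the additional hypothesis $|\cE|\le q$.

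\medskip
\noindent{\bf Theorem \ref{main}.}
\emph{Let $\cT$ be a multiset of $\AG(2,q)$ and let $0<\lambda\le (q-1)/2$. Let $\cE$ be any set of $(q-\lambda)$-uniform directions, at least one of them sharply $(q-\lambda)$-uniform. Then some envelope of class $\lambda^2$ contains all renitent lines with direction in $\cE$. For $(d)\in\cE$, it contains the pencil centered at $(d)$ with multiplicity at least $\lambda-\lambda_d$ if $\lambda_d<\lambda$, and it does not contain this pencil if $\lambda_d=\lambda$.}
\medskip

The only earlier proof we know is the original one, which finds the equation of the envelope coefficient by coefficient. It derives a weighted Newton--Girard recurrence, solves the resulting linear system by Cramer's rule, and assembles the equation from $\lambda+1$ determinants. To obtain the multiplicities, it bounds the rank of each of the $\lambda+1$ matrices and applies \cite[Lemma 2.3]{W}, treating $\lambda_d=0$ separately.

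Two observations make these steps unnecessary. First, if the power sums are formed with a variable line, then the whole equation is one determinant. Second, if we supplement the renitent lines of a direction with typical lines of weight zero, then one invertible matrix diagonalizes this determinant along the pencil, whatever the value of $\lambda_d$. We need only Vandermonde's determinant and the identity $\sum_{\beta\in\F_q}\beta^j=0$ for $0\le j\le q-2$.

The use of power sums and their evaluation at a uniform direction come from \cite{CSW}. One can check that our equation agrees up to sign, in an affine chart, with the one constructed there, so it is the proof that is new and not the curve. Factoring a Hankel matrix through a Vandermonde matrix is the classical device behind Prony's method, and it also occurs in \cite[Lemma 3.2]{CSW}. Our determinant is modelled on the formula $\det(x\mu_{i+j}-\mu_{i+j+1})$ for the orthogonal polynomials of a moment sequence $(\mu_k)$, see \cite[\S 2.2]{Szego}, and on the related matrix pencil method \cite{HS}.

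Section \ref{sec:main} contains the proof and some consequences. Section \ref{sec:small} is a supplement, in which the same choice of variables shortens the proofs of the other two envelope theorems of \cite{CSW}.

\section{\texorpdfstring{The envelope of class $\lambda^2$}{The general envelope}}
\label{sec:main}

We identify the affine point $(a,b)$ with $(a:b:1)$, and write $[X:Y:Z]$ for line coordinates. The pencil centered at a point $P$ has equation $L_P=0$, where
\[
L_P=aX+bY+Z \ \text{ for } P=(a,b),\qquad L_P=aX+bY \ \text{ for a direction } P=(a:b:0).
\]
An envelope of class $n$ is given by a non-zero form of degree $n$ in $\F_q[X,Y,Z]$. It contains the pencil centered at $P$ with multiplicity at least $k$ if $L_P^k$ divides this form.

A linear change of the affine coordinates acts on all the forms $L_P$ by the same invertible substitution in $X,Y$. Hence, when we study a polynomial expression in these forms at a given direction, we may assume that the direction is $(1:0:0)$. Its pencil is then $X=0$, and the affine lines through it are the lines $y=\beta$, with coordinates $[0:1:-\beta]$. We may also put $Y=1$, since this changes neither the power of $X$ dividing a form nor the values of the form at these lines.

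\begin{theorem}
\label{main}
Let $\cT$ be a multiset of $\AG(2,q)$ and let $0<\lambda\le (q-1)/2$. Let $\cE$ be any set of $(q-\lambda)$-uniform directions, at least one of them sharply $(q-\lambda)$-uniform. Put
\[
s_k=\sum_{P\in\cT}L_P^{\,k},\qquad H=(s_{i+j-1})_{1\le i,j\le\lambda},\qquad F=\det H.
\]
Then $F$ defines an envelope of class $\lambda^2$ containing all renitent lines with direction in $\cE$. Moreover, for each $(d)\in\cE$:
\begin{enumerate}[\rm(1)]
\item if $\lambda_d<\lambda$, the envelope contains the pencil centered at $(d)$ with multiplicity at least $\lambda-\lambda_d$;
\item if $\lambda_d=\lambda$, an affine line through $(d)$ is on the envelope if and only if it is renitent; in particular, the envelope does not contain the pencil centered at $(d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each term in the expansion of $\det H$ is homogeneous of degree $\sum_{i=1}^\lambda(2i-1)=\lambda^2$.

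Fix $(d)\in\cE$, assume that it is $(1:0:0)$, and put $Y=1$. Choose $\lambda$ distinct lines $y=\beta_1,\ldots,y=\beta_\lambda$, the first $\lambda_d$ of which are the renitent ones. Let the $r$-th line meet $\cT$ in $m_d+c_r$ points modulo $p$, where $c_r\in\F_p$. Thus $c_r\ne0$ exactly when $r\le\lambda_d$. Write $z_r=Z+\beta_r$.

Every point $P$ of the line $y=\beta$ satisfies $L_P\equiv Z+\beta \pmod X$, so
\begin{equation}
\label{sums}
s_k\equiv m_d\sum_{\beta\in\F_q}(Z+\beta)^k+\sum_{r=1}^{\lambda}c_rz_r^k \pmod X.
\end{equation}
For $k\le 2\lambda-1\le q-2$ the first sum is zero, by the binomial theorem and because $\sum_\beta\beta^j=0$ for $0\le j\le q-2$. Therefore
\[
H\equiv A^{T}CA \pmod X,\quad\text{where}\quad A=(z_r^{\,j-1})_{1\le r,j\le\lambda},\quad C=\diag(c_1z_1,\ldots,c_\lambda z_\lambda).
\]
The Vandermonde determinant $\delta=\det A=\prod_{r<s}(\beta_s-\beta_r)$ is a non-zero constant, so $A^{-1}$ has polynomial entries. Hence $H=A^T(C+XN)A$ for some matrix $N$ over $\F_q[X,Z]$, and
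\begin{equation}
\label{key}
F(X,1,Z)=\delta^2\det(C+XN).
\end{equation}

The last $\lambda-\lambda_d$ rows of $C$ are zero, so these rows of $C+XN$ are divisible by $X$. This proves (1). If $\lambda_d=\lambda$, then \eqref{key} gives $F(0,1,Z)=\delta^2\prod_r c_r(Z+\beta_r)$ with all $c_r\neq0$. This proves (2). Since some direction of $\cE$ has $\lambda_d=\lambda$, it also shows that $F\ne0$. Finally, every renitent line with direction in $\cE$ is on the envelope by (1) or (2).
\end{proof}

The smallest examples show where the number $\lambda^2$ comes from.

\begin{example}
\label{points}
Let $\cT=\{P_1,\ldots,P_\lambda\}$ be a set of $\lambda$ points. Then $H=A^TCA$ holds identically with $z_r=L_{P_r}$ and $c_r=1$, so
\[
F=\prod_r L_{P_r}\prod_{r<s}(L_{P_r}-L_{P_s})^2.
\]
The envelope consists of the pencils centered at the points of $\cT$, together with a double pencil centered at the direction of each line $P_rP_s$. If $q$ is even and no three of the points are collinear, then each line $P_rP_s$ lowers $\lambda_d$ by two at its direction, so all these double pencils are required by {\rm(1)}. This is how sharpness is shown in \cite[Example 3.4]{CSW}.
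\end{example}

When $\lambda_d<\lambda$, Theorem \ref{main} covers the renitent lines through $(d)$ simply by containing their whole pencil. Identity \eqref{key} shows that these pencils are not needed. The last inequality below is \cite[Corollary 3.5]{CSW}, now without the restriction $|\cE|\le q$.

\begin{corollary}
\label{residual}
Under the hypotheses of Theorem \ref{main}, put $\Delta=\sum_{(d)\in\cE}(\lambda-\lambda_d)$. Then
\[
F_0=F\Big/\prod_{(d)\in\cE}L_{(d)}^{\lambda-\lambda_d}
\]
defines an envelope of class $\lambda^2-\Delta$ which still contains all renitent lines with direction in $\cE$. Moreover, $\Delta\le\lambda^2-\lambda$.
\end{corollary}

\begin{proof}
By (1), $F_0$ is a form. In \eqref{key}, divide each of the last $\lambda-\lambda_d$ rows by $X$. For $r\le\lambda_d$, the $r$-th row of the resulting matrix vanishes at $X=0$, $Z=-\beta_r$. So $F/L_{(d)}^{\lambda-\lambda_d}$ vanishes at every renitent line through $(d)$. The forms $L_{(e)}$ with $e\ne d$ do not vanish at such a line, hence $F_0$ does. At a sharply $(q-\lambda)$-uniform direction, $F_0$ vanishes at $\lambda$ lines of the pencil but not identically on it, so $\deg F_0\ge\lambda$.
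\end{proof}

\begin{remark}
The multiplicities in {\rm(1)} can be made exact. If $L_{(d)}$ divides $F$ more than $\lambda-\lambda_d$ times, replace each surplus factor by $Z$. By {\rm(2)}, this happens only when $\lambda_d<\lambda$, so a copy of the pencil remains. The class is unchanged, and no renitent line is lost.
\end{remark}

\begin{remark}
If $\cE$ has no sharply $(q-\lambda)$-uniform direction, the renitent lines (if there are any) still lie on an envelope of class $\lambda^2$: apply the theorem with $\max_d\lambda_d$ in place of $\lambda$, and multiply by a power of $Z$. Assertion {\rm(1)}, however, needs the hypothesis, as $\cT=\emptyset$, $\lambda=1$, $|\cE|=2$ shows.
\end{remark}

\begin{remark}
If $|\cE|\le q$, then the bound $\lambda\le(q-1)/2$ can be dropped. It was used only to remove the first sum in \eqref{sums}, so it suffices to arrange that $m_d=0$ for all $(d)\in\cE$. Take a direction $(e)\notin\cE$ and regard each $m_d$ as a non-negative integer. For each $(d)\in\cE$, add to $\cT$ the points of an affine line through $(d)$, each $m_d$ times, and the points of an affine line through $(e)$, each $(p-1)m_d$ times. Modulo $p$, this lowers all intersection numbers at $(d)$ by $m_d$ and changes none at the other directions of $\cE$. The renitent lines stay the same.
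\end{remark}

\section{Envelopes of smaller class}
\label{sec:small}

With more information on the intersection numbers of the renitent lines, the class can be lowered. The next statement is \cite[Theorem 2.4]{CSW}. It is proved there with the Newton--Girard formulas for at most $q$ directions, and extended to $q+1$ directions by B\'ezout's theorem and local intersection numbers. We take instead one elementary symmetric function of the forms $L_P$, that is, one coefficient of a R\'edei polynomial, in the spirit of \cite{Sz}.

\begin{theorem}
\label{small}
Let $\cT$ be a multiset of $\AG(2,q)$, let $\cE$ be a non-empty set of $(q-\lambda)$-uniform directions, and let $c\in\F_p\setminus\{0\}$. For a renitent line $\ell$ through $(d)\in\cE$, define $k_\ell\in\{1,\ldots,p-1\}$ by
\[
ck_\ell\equiv|\ell\cap\cT|-m_d\pmod p.
\]
Let $\Lambda_d$ be the sum of the integers $k_\ell$ over the renitent lines through $(d)$, and assume that $0<\Lambda_d\le\min\{q-2,p-1\}$ for all $(d)\in\cE$. Then the $\Lambda_d$ have a common value $\Lambda$. Some envelope of class $\Lambda$ meets the pencil centered at each $(d)\in\cE$ exactly in the renitent lines, with intersection multiplicity $k_\ell$ at $\ell$.
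\end{theorem}

\begin{proof}
After multiplying all multiplicities in $\cT$ by an inverse of $c$ modulo $p$, we may assume $c=1$. Counting points along the lines through $(d)$ gives $|\cT|\equiv\Lambda_d\pmod p$, so $\Lambda=\Lambda_d$ is independent of $d$. Let $G$ be the coefficient of $t^\Lambda$ in $\prod_{P\in\cT}(1+tL_P)$. It is homogeneous of degree $\Lambda$.

Assume again that $(d)=(1:0:0)$, and let $y=\beta_\ell$ be the equation of the renitent line $\ell$. Put $X=0$, $Y=1$, and compute modulo $t^{\Lambda+1}$. Since $\Lambda<p$, we have $(1+tz)^p\equiv1$ for any polynomial $z$, so the exponents of such factors matter only modulo $p$. Since $\Lambda<q-1$, we also have
\[
\prod_{\beta\in\F_q}(1+tZ+t\beta)=(1+tZ)^q-t^{q-1}(1+tZ)\equiv1.
\]
Grouping the points of $\cT$ by the lines through $(d)$ therefore gives
\[
\prod_{P\in\cT}(1+tL_P)\equiv\prod_{\ell}\bigl(1+t(Z+\beta_\ell)\bigr)^{k_\ell}.
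\]
The right-hand side has degree $\Lambda$ in $t$, so $G(0,1,Z)=\prod_\ell(Z+\beta_\ell)^{k_\ell}$, as required.
\end{proof}

Suppose that $\lambda\le\min\{q-2,p-1\}$ and that $|\ell\cap\cT|-m_d$ has the same residue $c$ for all renitent lines. Then every $k_\ell$ equals $1$, and Theorem \ref{small}, applied to the directions that have renitent lines, gives an envelope of class at most $\lambda$. This is \cite[Theorem 2.1]{CSW}. For $\lambda=1$ and $c=1$, both $F$ and $G$ reduce to $\sum_{P\in\cT}L_P$. This is the pencil centered at the centroid of $\cT$, which is the common point of the lines in Result \ref{concurrent}.

\end{document}
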